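\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\prad}{p_{\mathrm{rad}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[A short proof of the Coulomb--Sobolev inequalities]
{A short proof of the sharp Gagliardo--Nirenberg inequalities
in fractional Coulomb--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen found all
exponents $p$ for which $\|u\|_{L^p}$ is controlled by
$\|u\|_{\dot H^s}$ and the Coulomb energy of $|u|^q$, and showed that
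optimizers exist inside this range. We give an elementary proof of their
theorem for all $s>0$ and $q\ge1$. The endpoint inequality comes from
integrating one pointwise inequality over all scales, with no fractional
chain rule, Littlewood--Paley theory or maximal function. The same
argument gives the sharp range for radial functions, without
distinguishing $s>1/2$ from $s\le1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction.}
Fix $d\in\N$, $s>0$, $0<\alpha<d$ and $1\le q<\infty$. The fractional
Coulomb--Sobolev space $\E=\E^{s,\alpha,q}(\R^d)$ consists of the
measurable functions $u:\R^d\to\R$ for which both
\[
 D(u)=\iint_{\R^d\times\R^d}
   \frac{|u(x)|^q\,|u(y)|^q}{|x-y|^{d-\alpha}}\dif x\dif y
 \quad\text{and}\quad
 T(u)=\|u\|_{\dot H^s}^2=\int_{\R^d}|\xi|^{2s}|\widehat u(\xi)|^2\dif\xi
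\]
are finite. Restricting the double integral to a ball gives
\begin{equation}\label{e-ball}
 \int_{B_R(x)}|u|^q\le(2R)^{\frac{d-\alpha}{2}}D(u)^{\frac12}.
\end{equation}
Thus $u$ is a tempered distribution when $D(u)<\infty$. As in
\cite{BGMMV}, the condition $T(u)<\infty$ concerns the restriction of
$\widehat u$ to $\R^d\setminus\{0\}$.

Bounds for $\|u\|_p$ in terms of $T(u)$ and $D(u)$ first arose in
Hartree--Fock theory, in the work of Lions \cite{Lions} on
$\E^{1,2,2}(\R^3)$; see also Ruiz \cite{Ruiz}. Bellazzini, Frank and
Visciglia \cite{BFV} treated $q=2$, and Mercuri, Moroz and Van
Schaftingen \cite{MMVS} treated $s=1$. The general theorem is due to
Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite{BGMMV}.

The purpose of this note is to prove that theorem by elementary means.
At every point and every scale, either the mollification of $u$ or the
error made by mollifying is at least $|u|/2$ in absolute value.
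Integrated over all scales, the mollifications are controlled by $D(u)$
and the errors by $T(u)$.

\subsection{Coulomb--Sobolev inequalities.}
Put
\[
 \kappa=d+\alpha-q(d-2s),\qquad
 p_0=\frac{2(2qs+\alpha)}{2s+\alpha}\ge2,\qquad
 2^*=\frac{2d}{d-2s}\quad\text{(for $s<\tfrac d2$)}.
\]
When $\kappa\ne0$, scaling dictates the exponents
\[
 a=\frac{p(d+\alpha)-2dq}{2\kappa},\qquad
 b=\frac{2d-p(d-2s)}{2\kappa}.
\]

\begin{thm}[Coulomb--Sobolev inequalities, {\cite[Theorem 1.1]{BGMMV}}]
\label{t-main}
Assume that $\kappa\ne0$ and $1\le p<\infty$. The inequality
\begin{equation}\label{e-main}
 \int_{\R^d}|u|^p\le S\,T(u)^a\,D(u)^b
\end{equation}
is true for all $u\in\E\setminus\{0\}$, with a finite
$S=S(d,s,\alpha,q,p)$, exactly when
\begin{equation}\label{e-range}
 \begin{cases}
  p_0\le p<\infty &\text{for } s\ge d/2,\\
  p_0\le p\le2^* &\text{for } s<d/2,\ \kappa>0,\\
  2^*\le p\le p_0 &\text{for } s<d/2,\ \kappa<0.
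 \end{cases}
\end{equation}
For $p$ in the interior of this interval, some $u\in\E\setminus\{0\}$
gives equality in \eqref{e-main} with the least possible $S$.
\end{thm}

In \cite{BGMMV} the case $p=p_0$ is obtained by applying a fractional
Gagliardo--Nirenberg inequality in $L^r$ to a Riesz potential of
$|u|^q$, and then a fractional chain rule. The existence of optimizers
rests there on the $pqr$ lemma, on a compactness lemma in $\dot H^s$
from \cite{BFV}, itself derived from a refined Sobolev inequality, and
on a nonlocal Brezis--Lieb lemma from \cite{MMVS}. For $s\le1$, Mallick
and Nguyen \cite{MN} gave another proof of \eqref{e-main}, which also
covers $\dot W^{s,r}$. It uses Vitali's covering lemma, Maz'ya's
truncation method and the Fefferman--Stein sharp function. The proof
below needs none of these tools. It never differentiates $|u|^q$, so
large values of $s$ cause no difficulty.

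Several of its ideas are borrowed. Splitting frequencies at a level that
depends on the size of $u$, and integrating over the level, is how
Chemin and Xu \cite{CX} proved the Sobolev inequality; see also Rumin
\cite{Rumin}, the exposition \cite[Section 2]{Nam}, and Hedberg
\cite{Hedberg} for the use of a point-dependent scale. For $s=1$, local
averages were already used to prove \eqref{e-main} in \cite{MMVS}.
Writing the Coulomb kernel as an integral over scales goes back to
Fefferman and de la Llave \cite{FdL}; see also \cite{HS}. The main new
step is to join the frequency splitting to this last formula through the
pointwise inequality \eqref{e-point}.

The description of the range by $a+b\ge1$ is taken from \cite{MN}, and
the test functions with distant bumps from \cite{Ruiz,BGMMV}. For the
optimizers we follow the scheme of Lieb \cite{Lieb}, as do
\cite{BFV,MMVS,BGMMV}, but we replace the three lemmas mentioned above
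by H\"older's inequality and one truncation.

\subsection{Radial improvements.}
As a second application we recover the sharp radial range. For $d\ge2$
put
\[
 \bar q=2+2sq,\qquad N=2s(d+\alpha-2)+d-\alpha,\qquad
 \prad=q+\frac{d-\alpha}{N}(\bar q-q).
\]

\begin{thm}[Radial functions, {\cite[Theorem 1.4]{BGMMV}}]\label{t-rad}
Assume that $d\ge2$, $\kappa\ne0$ and $1\le p<\infty$, and consider
\eqref{e-main} for radial functions only. If $\alpha\le1$, its exact
range of validity is \eqref{e-range}. If $\alpha>1$, the exact range is
\eqref{e-range} with $\prad$ in place of $p_0$, where the value
$p=\prad$ is excluded unless $\bar q=q$, that is, unless $q(1-2s)=2$.
\end{thm}

The proof in \cite{BGMMV} combines weighted inequalities of De N\'apoli,
Rubin and Ruiz in several separate cases. The proof for $s\le1$ in
\cite{MNrad} relies on radial Caffarelli--Kohn--Nirenberg inequalities.
Here one weighted estimate, Proposition~\ref{p-weight}, serves for all
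parameters.

\subsection{Outline.}
Sections~\ref{s-scales} and~\ref{s-main} contain the whole proof of
Theorem~\ref{t-main}. Theorem~\ref{t-rad} is proved in
Sections~\ref{s-rad} and~\ref{s-radopt}.

\subsection{Notation and standard facts.}
We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $d$, the
exponents and fixed auxiliary functions, and $f\simeq g$ if also
$g\lesssim f$. The Fourier transform is
$\widehat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\dif x$.

Beyond basic integration theory and Fourier analysis we use two classical
results. The first is the Sobolev embedding \cite[Chapter 1]{BCD}: for
$v\in H^s(\R^d)$,
\begin{equation}\label{e-sob}
 \|v\|_{2^*}^2\lesssim T(v)\quad(s<\tfrac d2),\qquad
 \|v\|_p^2\lesssim\|v\|_2^2+T(v)\quad(s\ge\tfrac d2,\ 2\le p<\infty).
\end{equation}
The second is the Brezis--Lieb lemma \cite{BL}: if $(u_n)$ is bounded in
$L^p$, $1\le p<\infty$, and $u_n\to u$ almost everywhere, then
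$\|u_n\|_p^p-\|u_n-u\|_p^p\to\|u\|_p^p$. Neither is needed for $p=p_0$.

\section{The two energies and integrals over scales}\label{s-scales}

Fix a real radial Schwartz function $k$ such that $0\le\widehat k\le1$
and $\widehat k=1$ on $B_1(0)$. Let $k_r(x)=r^{-d}k(x/r)$. By
H\"older's inequality,
\begin{equation}\label{e-jensen}
 |k_r*u|^q\le\|k\|_1^{q-1}\,|k_r|*|u|^q .
\end{equation}

\begin{lem}\label{l-scales}
Every $u\in\E$ satisfies $\|u-k_r*u\|_2^2\le r^{2s}T(u)$ for $r>0$, and
\[
 \int_0^\infty r^{-2s}\|u-k_r*u\|_2^2\,\frac{\dif r}{r}\lesssim T(u),
 \qquad
 \int_0^\infty r^{\alpha}\|k_r*u\|_{2q}^{2q}\,\frac{\dif r}{r}
 \lesssim D(u).
\]
\end{lem}

\begin{proof}
The Fourier transform $(1-\widehat k(r\xi))\widehat u$ of $u-k_r*u$
vanishes for $|\xi|<1/r$. By Plancherel's theorem,
\[
 \|u-k_r*u\|_2^2\le\int_{|\xi|\ge1/r}|\widehat u(\xi)|^2\dif\xi .
\]
This gives the first claim. It also gives the second, because
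$\int_{1/|\xi|}^\infty r^{-2s-1}\dif r=|\xi|^{2s}/(2s)$.

The function $h=|k|*|k|$ is radial, bounded and rapidly decreasing. The
substitution $t=|z|/r$ yields
$\int_0^\infty r^{\alpha-d-1}h(z/r)\dif r=c\,|z|^{\alpha-d}$, where
$c=\int_0^\infty t^{d-\alpha-1}h(te_1)\dif t\in(0,\infty)$. Expanding
the square and using Tonelli's theorem, we get for every measurable $u$
\begin{equation}\label{e-FdL}
 \int_0^\infty r^\alpha\int_{\R^d}\bigl(|k_r|*|u|^q\bigr)^2\dif x\,
 \frac{\dif r}{r}=c\,D(u).
\end{equation}
The third claim now follows from \eqref{e-jensen}.
\end{proof}

By \eqref{e-FdL} and Minkowski's inequality, applied in $L^q$ and then
in $L^{2q}$, the functional $D^{1/(2q)}$ satisfies the triangle
inequality.

\section{Coulomb--Sobolev inequalities: Proof of Theorem~\ref{t-main}}
\label{s-main}

We begin with $p=p_0$. Here $\kappa=0$ is allowed, and that case is the
refined Sobolev inequality of \cite[Theorem 1.2]{BGMMV}.

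\begin{thm}\label{t-end}
For every $u\in\E$,
\[
 \int_{\R^d}|u|^{p_0}\lesssim
 T(u)^{\frac{\alpha}{2s+\alpha}}\,D(u)^{\frac{2s}{2s+\alpha}} .
\]
\end{thm}

\begin{proof}
Fix $x$ with $u(x)\ne0$ and set $\rho=|u(x)|^{-2(q-1)/(2s+\alpha)}$. For
$r\ge\rho$ we have $r^{-2s}|u(x)|^2\le r^\alpha|u(x)|^{2q}$. One of the
numbers $|u(x)-k_r*u(x)|$ and $|k_r*u(x)|$ is at least $|u(x)|/2$.
Hence, for $r\ge\rho$,
\begin{equation}\label{e-point}
 r^{-2s}|u(x)|^2\le
 4\,r^{-2s}|u(x)-k_r*u(x)|^2+4^q\,r^\alpha|k_r*u(x)|^{2q}.
\end{equation}
Integrate over $r\ge\rho$ against $\dif r/r$. The left side becomes
$\rho^{-2s}|u(x)|^2/(2s)=|u(x)|^{p_0}/(2s)$. On the right, extend the
integral to all $r>0$. Integrating in $x$ and applying
Lemma~\ref{l-scales}, we find
\[
 \int_{\R^d}|u|^{p_0}\lesssim T(u)+D(u).
\]
For $u(\cdot/\lambda)$ this reads
$\int|u|^{p_0}\lesssim\lambda^{-2s}T(u)+\lambda^\alpha D(u)$. Take the
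infimum over $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
From the definitions,
\begin{equation}\label{e-ab}
 2a+2qb=p,\qquad (d-2s)a+(d+\alpha)b=d,\qquad
 a+b-1=\frac{(2s+\alpha)(p-p_0)}{2\kappa}.
\end{equation}
By the last identity and the formula for $b$, condition \eqref{e-range}
is equivalent to
\[
 b\ge0\quad\text{and}\quad a+b\ge1 .
\]
The rescaling $u\mapsto\mu u(\cdot/\lambda)$ multiplies $\int|u|^p$,
$T(u)$ and $D(u)$ by $\mu^p\lambda^d$, $\mu^2\lambda^{d-2s}$ and
$\mu^{2q}\lambda^{d+\alpha}$, so it preserves \eqref{e-main}. If
$u\ne0$, then $T(u),D(u)>0$ by Theorem~\ref{t-end}. Since $\kappa\ne0$,
a rescaling gives them any prescribed positive values.

\step{Validity in the range \eqref{e-range}.}
Let $T(u)=D(u)=1$. We know that $\|u\|_{p_0}\lesssim1$ and must show
that $\|u\|_p\lesssim1$. By Lemma~\ref{l-scales}, $u-k_r*u$ belongs to
$H^s$, with $\|u-k_r*u\|_2\le r^s$ and $T(u-k_r*u)\le1$.

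If $s\ge d/2$, then $\|u-k*u\|_p\lesssim1$ by \eqref{e-sob}, and
$\|k*u\|_p\lesssim\|u\|_{p_0}$ by Young's inequality. If $s<d/2$, then
$\|u-k_r*u\|_{2^*}\lesssim1$ by \eqref{e-sob}, while
$\|k_r*u\|_\infty\lesssim r^{-d/p_0}$. Letting $r\to\infty$ gives
$\|u\|_{2^*}\lesssim1$ by Fatou's lemma. H\"older's inequality covers
all $p$ between $p_0$ and $2^*$.

\step{Necessity of \eqref{e-range}.}
Suppose that \eqref{e-main} holds. Fix a radial $\eta\in C_c^\infty$
with $\eta\ge0$ and $T(\eta)=D(\eta)=1$. If $b<0$, then $a>0$ by
\eqref{e-ab}. Let $\eta_M$ be the rescaling of $\eta$ with
$T(\eta_M)=1$ and $D(\eta_M)=M$. Testing with $\eta+\eta_M$ gives
$\int\eta^p\le S\,4^aM^b$, which is false for large $M$. Thus $b\ge0$.

Next let $u=\sum_{j=1}^m\eta(\cdot-jz)$ and $|z|\to\infty$. Then
$\int u^p\to m\int\eta^p$ and $D(u)\to m$, and $T(u)\to m$ by the
Riemann--Lebesgue lemma. So $m\int\eta^p\le Sm^{a+b}$ for all $m$, and
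$a+b\ge1$.

\step{Optimizers: a nonzero limit.}
Let $p$ be an interior point of \eqref{e-range}. Then $b>0$ and
$a+b>1$, and also $a>0$ because $(2s+\alpha)a=(d+\alpha)(a+b)-d$. Let
$S$ be the best constant, and take $u_n$ with $T(u_n)=D(u_n)=1$ and
$\int|u_n|^p\to S$.

Choose $p_1<p<p_2$ in the range \eqref{e-range}, so that $p_1\ge2$. Both
$u_n$ and $k_r*u_n$ are bounded in $L^{p_1}\cap L^{p_2}$, uniformly in
$n$ and $r$, and $\|u_n-k_r*u_n\|_2\le r^s$. By H\"older's inequality
there is $\sigma>0$ such that
\begin{equation}\label{e-holder}
 \|u_n-k_r*u_n\|_p\lesssim r^\sigma,\qquad
 \|k_r*u_n\|_p^p\lesssim\|k_r*u_n\|_\infty^{p-p_1}.
\end{equation}
Since $S>0$, it follows that $\liminf_n\|k_{r_0}*u_n\|_\infty>0$ for
some small $r_0$. After translating and passing to a subsequence, we
have $\inf_n|k_{r_0}*u_n(0)|>0$ and $u_n\rightharpoonup u$ weakly in
$L^p$.

For each $r$, weak convergence implies that $k_r*u_n\to k_r*u$ pointwise
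and boundedly. In particular $u\ne0$. Moreover, on any ball $B$,
\eqref{e-holder} gives
\[
 \limsup_{n\to\infty}\|u_n-u\|_{L^p(B)}\lesssim r^\sigma+\|k_r*u-u\|_p ,
\]
and the right side tends to $0$ with $r$. So we may assume that
$u_n\to u$ almost everywhere.

\step{Optimizers: splitting the energies.}
By Fatou's lemma, $\delta:=D(u)\in(0,1]$. The functions
$|\xi|^s\widehat{u_n}$ are bounded in $L^2$ and converge to
$|\xi|^s\widehat u$ as distributions on $\R^d\setminus\{0\}$, hence
weakly in $L^2$. Therefore $u\in\E$, $t:=T(u)\le1$, and
\[
 \lim_{n\to\infty}T(u_n-u)=1-t .
\]
For the Coulomb term, put
\[
 w_n=\min(|u_n|,|u|),\qquad z_n=|u_n|-w_n,\qquad g_n=|u_n-u|-z_n .
\]
Since $w_n^q+z_n^q\le|u_n|^q$, we have $D(w_n)+D(z_n)\le1$. Also
$0\le w_n\le|u|$ and $0\le g_n\le2|u|$, while $w_n\to|u|$ and $g_n\to0$
almost everywhere. By dominated convergence, $D(w_n)\to\delta$ and
$D(g_n)\to0$. The triangle inequality for $D^{1/(2q)}$ now gives
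\[
 \limsup_{n\to\infty}D(u_n-u)
 =\limsup_{n\to\infty}D(z_n+g_n)\le1-\delta .
\]

Set $\tau=(at+b\delta)/(a+b)\in(0,1]$. We use in turn the Brezis--Lieb
lemma, inequality \eqref{e-main} for $u$ and for $u_n-u$, and the
weighted arithmetic--geometric mean inequality:
\begin{align*}
 S=\int_{\R^d}|u|^p+\lim_{n\to\infty}\int_{\R^d}|u_n-u|^p
 &\le S\bigl(t^a\delta^b+(1-t)^a(1-\delta)^b\bigr)\\
 &\le S\bigl(\tau^{a+b}+(1-\tau)^{a+b}\bigr).
\end{align*}
As $a+b>1$, this forces $\tau=1$, so $t=\delta=1$. Then
$\int|u_n-u|^p\to0$ by \eqref{e-main}, and $\int|u|^p=S$. Thus $u$ is an
optimizer.
\end{proof}

\section{The larger range for radial functions}\label{s-rad}

For radial functions the last term of \eqref{e-point} can be dropped
once $r$ is large enough.

\begin{prop}\label{p-weight}
If $d\ge2$ and $u\in\E$ is radial, then
\[
 \int_{\R^d}|x|^{s(d+\alpha-2)}|u(x)|^{2+2sq}\dif x\lesssim T(u)\,D(u)^s .
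\]
\end{prop}

\begin{proof}
We may assume that $D(u)=1$. Let $\gamma=(d+\alpha-2)/2>0$, so that
$(d-\alpha)/2=d-1-\gamma$. For $x\ne0$ and $t>0$ we have
\[
 \int_{B_t(x)}|u|^q\lesssim t^{d-1}|x|^{-\gamma}.
\]
For $t\ge|x|$ this is immediate from \eqref{e-ball}. For $t<|x|$, apply
\eqref{e-ball} to $B_{2|x|}(0)$, which contains
$\gtrsim(|x|/t)^{d-1}$ disjoint rotated copies of $B_t(x)$. Since
$|k|\lesssim\sum_{j\ge0}2^{-jd}\mathbf 1_{B_{2^j}(0)}$, it follows from
\eqref{e-jensen} that
\[
 |k_r*u(x)|^q\lesssim
 r^{-d}\sum_{j\ge0}2^{-jd}(2^jr)^{d-1}|x|^{-\gamma}
 \lesssim r^{-1}|x|^{-\gamma}.
\]
Let $u(x)\ne0$ and $\rho=C|x|^{-\gamma}|u(x)|^{-q}$ with $C$ large. For
$r\ge\rho$ we get $|k_r*u(x)|\le|u(x)|/2$, and so
$|u(x)|^2\le4|u(x)-k_r*u(x)|^2$. Integrate this over $r\ge\rho$ against
$r^{-2s-1}\dif r$, then in $x$, and apply Lemma~\ref{l-scales}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rad}: validity]
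By Theorem~\ref{t-main} we may assume that $\alpha>1$. The definitions
give
\begin{equation}\label{e-abrad}
 (d-1)(a+b-1)+(\alpha-1)b=\frac{N(p-\prad)}{2\kappa}.
\end{equation}
At $p=p_0$ we have $a+b=1$ and $b=2s/(2s+\alpha)$, so
$(p_0-\prad)/\kappa>0$. The radial range therefore consists of
\eqref{e-range}, the exponents strictly between $p_0$ and $\prad$, and
$\prad$ itself if $\bar q=q$.

Let $u$ be radial with $T(u)=D(u)=1$. For $0<\theta<1$ put
$\ell(\theta)=(1-\theta)q+\theta\bar q$. Then $\prad=\ell(\theta_*)$,
where $\theta_*=(d-\alpha)/N\in(0,1)$. By H\"older's inequality,
\eqref{e-ball} and Proposition~\ref{p-weight},
\[
 \int_{R\le|x|<2R}|u|^{\ell(\theta)}\lesssim
 R^{(1-\theta)\frac{d-\alpha}{2}-\theta s(d+\alpha-2)}
 =R^{N(\theta_*-\theta)/2}.
\]
Summing over dyadic $R$ bounds $u$ in $L^{\ell(\theta)}(B_1(0))$ for
$\theta<\theta_*$, and in $L^{\ell(\theta)}(\R^d\setminus B_1(0))$ for
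$\theta>\theta_*$. On each of these two sets, $u$ is thus bounded in
$L^{p_0}$ and in spaces $L^\ell$ with $\ell$ arbitrarily close to
$\prad$. Hence $\|u\|_p\lesssim1$ for every $p$ strictly between $p_0$
and $\prad$. If $\bar q=q$, then $\ell(\theta)=\prad$ for all $\theta$,
so $p=\prad$ is covered too.
\end{proof}

\section{Optimality of the radial range}\label{s-radopt}

As in \cite{MMVS,BGMMV}, we test with thin shells and with sums of
shells.

\begin{proof}[Proof of Theorem~\ref{t-rad}: necessity]
Suppose that \eqref{e-main} holds for radial functions. The functions
$\eta+\eta_M$ of Section~\ref{s-main} are radial, so $b\ge0$. Also
$a\ge0$. Otherwise $b>0$, and the choice $T(\eta_M)=M$, $D(\eta_M)=1$
would give $\int\eta^p\le S(\sqrt M-1)^{2a}4^{qb}\to0$ as $M\to\infty$.

\step{One shell.}
Fix a nonzero $\zeta\in C_c^\infty((-1,1))$ with $\zeta\ge0$, and let
$u_R(x)=\zeta(|x|-R)$ for $R\ge2$. Each derivative of $u_R$ is bounded
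uniformly in $R$, so
\[
 \int_{\R^d}u_R^p\simeq R^{d-1},\qquad
 T(u_R)\lesssim\|u_R\|_{H^{\lceil s\rceil}}^2\lesssim R^{d-1}.
\]
The support of $u_R$ meets any ball of radius $t\ge1$ in a set of
measure $\lesssim t^{d-1}$. Splitting dyadically in $|x-y|$ gives
\[
 D(u_R)\lesssim R^{d-1}\sum_{1\le2^j\le4R}2^{j(\alpha-1)}\lesssim
 \begin{cases}
  R^{d+\alpha-2}&\text{if }\alpha>1,\\
  R^{d-1}\log R&\text{if }\alpha\le1.
 \end{cases}
\]
Let $R\to\infty$ in \eqref{e-main}. For $\alpha\le1$ we get $a+b\ge1$,
hence \eqref{e-range}. For $\alpha>1$ we find that \eqref{e-abrad} is
nonnegative. It remains to exclude $p=\prad$ when $\alpha>1$ and
$\bar q\ne q$.

\step{Many shells.}
In this case \eqref{e-abrad} vanishes. Also $a+b<1$ by \eqref{e-ab},
since $(\prad-p_0)/\kappa<0$. Let $v_R=\mu u_R(\cdot/\lambda)$, where
\[
 \mu^2\lambda^{d-2s}R^{d-1}=\mu^{2q}\lambda^{d+\alpha}R^{d+\alpha-2}=1 .
\]
By \eqref{e-ab} and \eqref{e-abrad}, $\mu^p\lambda^dR^{d-1}=1$. Hence
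$T(v_R),D(v_R)\le C$ and $\int v_R^p\ge c>0$, uniformly in $R$. The
support of $v_R$ lies in $\{L/2\le|x|\le2L\}$, where
$L=\lambda R=R^{(\bar q-q)/\kappa}$ tends to $0$ or to $\infty$ as
$R\to\infty$.

Fix $w\in C_c^\infty(\R^d\setminus\{0\})$. For large $R$ the supports of
$w$ and $v_R$ are disjoint. By \eqref{e-ball}, the mixed term in
$D(w+v_R)$ is at most $C_w(1+L)^{\alpha-d}L^{(d-\alpha)/2}$, which tends
to $0$. The functions $v_R$ are bounded in $L^{p_0}$ and their supports
leave every compact subset of $\R^d\setminus\{0\}$, so
$v_R\rightharpoonup0$ in $L^{p_0}$. As in Section~\ref{s-main}, it
follows that $|\xi|^s\widehat{v_R}\rightharpoonup0$ in $L^2$. Thus the
mixed term in $T(w+v_R)$ also tends to $0$.

Adding one shell at a time, we obtain for each $m$ a radial function
$w_m$ with $\int w_m^p\ge cm$ and $T(w_m),D(w_m)\le(C+1)m$. Then
\eqref{e-main} gives $m\lesssim m^{a+b}$, which contradicts $a+b<1$.
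\end{proof}

\end{document}
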